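\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\ds}{\,\frac{ds}{s}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{The four divergence free matrix fields problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ consist of at most four real $m\times n$ matrices, $m\ge n\ge2$, whose pairwise differences have rank $n$. We show that a divergence free matrix field with values in $K$, defined on a connected open subset of $\R^n$, is constant. The number four is optimal for all $m$ and $n$. This extends the three matrix theorem of Palombaro and Ponsiglione, and answers a question of Sorella and Tione on first order operators.

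For any finite number of matrices lying in a three-dimensional affine space, we show that a failure of rigidity always comes from a $2\times2$ problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How many values does a divergence free matrix field need in order to be non-constant, when no two of them can be laminated? We determine this number in every dimension. Given a finite set $K\subset\M^{m\times n}$ and an open set $\Om\subset\R^n$, we look for measurable fields $B$ such that
\begin{equation}\label{pb}
\Div B=0\quad\text{in }\mathcal D'(\Om,\R^m),\qquad B(x)\in K\quad\text{a.e. in }\Om,
\end{equation}
where the divergence is taken row by row.

\smallskip\noindent
{\it Definition 1.} The set $K$ is \emph{rigid} if, whenever $\Om$ is connected, all solutions of \eqref{pb} are constant. It is enough to test this on a ball, or on a cube.

\smallskip\noindent
{\it Definition 2.} The set $K$ is \emph{incompatible} if $\rank(A-A')=n$ for all distinct $A,A'\in K$.

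\smallskip
Incompatibility is necessary for rigidity: if $(A-A')\xi=0$ with $\xi\ne0$, every function of $\xi\cdot x$ with values in $\{A,A'\}$ solves \eqref{pb}.

The model for this question is the gradient problem, whose study goes back to Ball and James \cite{BJ}. There the threshold is known.

\begin{theorem}[Chleb\'\i k, Kirchheim \cite{CK}; see also \cite{Bu}]\label{ck}
Let $K\subset\M^{2\times2}$ have at most four elements, with invertible pairwise differences. Every Lipschitz map $f$ on a disc with $Df\in K$ a.e. is affine.
\end{theorem}

\begin{theorem}[Kirchheim, Preiss {\cite[Section 4.3]{Ki}}; see also \cite{FS}]\label{kp}
There are five symmetric $2\times2$ matrices with invertible pairwise differences, and a non-affine Lipschitz map on a disc whose gradient takes a.e. only these values.
\end{theorem}

On a disc, the divergence free fields are the fields $Df\,J$, with $J$ the rotation by a right angle. These theorems therefore settle the planar case of \eqref{pb}.

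For general $n$, Garroni and Nesi \cite{GN} proved that incompatible pairs are rigid. They also found incompatible triples which admit approximate solutions when $n\ge3$. Palombaro and Ponsiglione \cite{PP} proved that incompatible triples are nevertheless rigid. For general linear operators, two states are rigid by De Philippis, Palmieri and Rindler \cite{DPR}, whereas Sorella and Tione \cite{ST} constructed an operator with a non-rigid set of four states. They asked whether four states are rigid for operators of order one \cite[Open Question 2]{ST}. Our main result gives the answer.

\begin{theorem}\label{main}
Let $m\ge n\ge2$. Every incompatible set $K\subset\M^{m\times n}$ with at most four elements is rigid.
\end{theorem}

For five matrices this fails, whatever $m\ge n\ge2$ are (Proposition \ref{five}).

\begin{corollary}\label{first}
Let $\mathcal L=\sum_{l=1}^nL_l\partial_l$, with $n\ge2$ and $L_l\in\M^{m\times N}$. Let $a_1,\dots,a_4\in\R^N$ satisfy $\sum_l\xi_lL_l(a_i-a_j)\ne0$ for all $i\ne j$ and all $\xi\in\R^n\setminus\{0\}$. On a connected open set, every measurable $v$ with values in $\{a_1,\dots,a_4\}$ and $\mathcal Lv=0$ is constant.
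\end{corollary}

The three-state problem for operators of higher order \cite[Open Question 1]{ST} is not settled here.

The proof in \cite{PP} rests on the fact that a single matrix has an invariant subspace of dimension at most two. A fourth state brings in a second matrix, and in general there is no common invariant subspace. To describe this situation, set
\[
V=\spn(K-K),\qquad VL=\spn\{X\xi:\ X\in V,\ \xi\in L\}.
\]
We call $K\subset\M^{n\times n}$ \emph{irreducible} if $\dim VL>\dim L$ for every subspace $L$ other than $\{0\}$ and $\R^n$. We deduce Theorem \ref{main} from the following result, in which the number of matrices is arbitrary.

\begin{theorem}\label{three}
Let $K\subset\M^{m\times n}$, $m\ge n\ge2$, be finite and incompatible, with $\dim V\le3$.
\begin{itemize}
\item[(i)] If $m=n\ge3$ and $K$ is irreducible, then $K$ is rigid.
\item[(ii)] If $K$ is not rigid, there are $F\in\M^{2\times m}$ and $E\in\M^{n\times2}$ such that $A\mapsto FAE$ is injective on $K$, and $FKE$ is incompatible and not rigid.
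\end{itemize}
\end{theorem}

Part (ii) parallels the reduction of the gradient problem to the plane in \cite{CK}. The reason behind (i) is that, when $\dim V=3\le n$, each entry of a solution satisfies scalar equations of order three. The next theorem turns such equations into a restriction on the geometry of $K$. We write $P'(\xi)$ for the differential of $P$ at $\xi$, and $P(\partial)B=0$ means that each component of $P(\partial)$ annihilates each entry of $B$.

\begin{theorem}\label{key}
Let $K\subset\M^{m\times n}$ be finite and let $P:\R^n\to\R^q$ be a homogeneous polynomial map of degree $d\ge1$. Suppose that \eqref{pb} has, on a ball, a non-constant solution with $P(\partial)B=0$. Then there is a set $K_*\subset K$ with at least two elements and, for each vertex $A$ of $\conv K_*$, there are a matrix $X_A\in\conv(K_*\setminus\{A\})-A$ and a unit vector $\zeta_A$, such that
\begin{equation}\label{tang}
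X_A\zeta_A=0,\qquad P'(\zeta_A)\zeta_{A'}=0\qquad\text{for all vertices }A,A'.
\end{equation}
\end{theorem}

Two known ideas enter its proof. The first is that the energy of oscillations travels along rays, as in the theory of H-measures of Tartar \cite{Ta} and G\'erard \cite{Ge}. We use it in the form of an exact conservation law. The second is the singular integral argument of De Philippis and Rindler \cite{DR}, which forces concentrations into the wave cone. Lemma \ref{thin} below is close in spirit to the vanishing mass theorem of Gennaioli and Rindler \cite{GR}. We prove it directly, since we need to localize in space and to carry along approximate equations.

\smallskip
The paper is arranged as follows. Section \ref{prel} contains the reduction to irreducible sets and the conservation law. In Section \ref{proofs} we derive Theorems \ref{three} and \ref{main} and Corollary \ref{first} from Theorem \ref{key}, which is proved in Section \ref{vert}. The last section concerns five matrices.

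\section{Preliminaries}\label{prel}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $u^{x,r}(y)=u(x+ry)$. The uncentred Hardy--Littlewood maximal function of $f$ is $\mathcal Mf$. Positive constants $c,C$ may change from line to line. The standard facts on Whitney decompositions, square functions and multipliers used below can be found in \cite{S1,S2}.

The first lemma adapts the reductions of \cite{PP}.

\begin{lemma}\label{red}
Let $K\subset\M^{m\times n}$ be finite, incompatible and not rigid. There are $k\ge2$, $F\in\M^{k\times m}$ and $E\in\M^{n\times k}$ such that $A\mapsto FAE$ is injective on $K$, and $FKE$ is incompatible, irreducible and not rigid.
\end{lemma}

\begin{proof}
For a generic $F\in\M^{n\times m}$, all the matrices $F(A-A')$ with $A\ne A'$ in $K$ are invertible, and $FB$ is divergence free if $B$ is. So let $m=n$. Translating $K$, we may assume $0\in K$.

Suppose that $\dim VL\le\dim L=k$, with $0<k<n$. Equality holds, since $V$ contains an invertible matrix. Choose $E$ orthogonal and $F$ invertible, mapping $\R^k\times\{0\}$ onto $L$ and $VL$ onto $\R^k\times\{0\}$ respectively. If $B$ solves \eqref{pb}, the field
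\[
FB(Ey)E=\begin{pmatrix}B'&*\\0&B''\end{pmatrix},\qquad y=(y',y'')\in\R^k\times\R^{n-k},
\]
is divergence free. The sets $K'$ and $K''$ of diagonal blocks of $FKE$ are incompatible, and each block determines the whole matrix.

Assume that both sets are rigid, and work on a cube in the variables $y$. By the last $n-k$ equations and Fubini's theorem, $B''(y',\cdot)$ is divergence free for a.e. $y'$, hence constant. So the whole field is independent of $y''$. The first $k$ equations now say that $B'$ is divergence free in $y'$, and $B$ is constant.

Therefore $K'$ or $K''$ is not rigid, and we repeat the argument with that set. The process ends at an irreducible set. Its size is not $1\times1$, because such sets are rigid.
\end{proof}

In the rest of this section, and in Section \ref{vert}, $K$ and $P$ are as in Theorem \ref{key}. A \emph{solution} is a measurable field $u$ on a ball, with values in $K$, such that $\Div u=0$ and $P(\partial)u=0$. Translations and dilations preserve solutions.

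Fix an even $\varphi\in C_c^\infty(B_1)$ with integral $1$ and vanishing moments of orders $1,\dots,d$. Set $\varphi_s=s^{-n}\varphi(\cdot/s)$, $u_s=\varphi_s*u$ and
\[
z_s=z_s[u]=\big(s^{|\beta|}\partial^\beta u_s\big)_{1\le|\beta|\le2d}.
\]
The kernels defining $z_s$ have mean zero. Hence, for any bounded field $u$ and any constant matrix $A$,
\begin{gather}
|z_s(x)|\le C\fint_{B_s(x)}|u-A|,\label{pt}\\
\int_{B_R(x)}\int_0^r|z_s|^2\ds\,dy\le C\int_{B_{R+r}(x)}|u-A|^2,\label{lp}
\end{gather}
the second estimate being Plancherel's theorem.

For $\zeta\in\R^n$ define
\[
Q_\zeta(\xi)=\xi\otimes P'(\xi)\zeta,\qquad f^t_\zeta[u]=\int_0^t|s^dQ_\zeta(\partial)u_s|^2\ds .
\]
The polynomial $Q_\zeta$ is homogeneous of degree $d$, and depends linearly on $\zeta$. If $L\subset\R^n$ is a subspace with orthonormal basis $(\zeta^i)$, put $Q_L=(Q_{\zeta^i})_i$ and $f_L^t=\sum_if^t_{\zeta^i}$. Note that $f^t_L[u^{x,r}](y)=f_L^{rt}[u](x+ry)$, and that $f^t_{L+\R\zeta}\le C_{L,\zeta}(f_L^t+f^t_\zeta)$.

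\begin{lemma}\label{cons}
There are quadratic forms in $z_s$, denoted $S_s,G_s$ (with values in $\M^{n\times n}$) and $T_s$ (with three indices), such that for every solution $u$
\[
\zeta\cdot S_s\zeta=|s^dQ_\zeta(\partial)u_s|^2,\qquad G_s=S_s-s\dv T_s,\qquad\Div G_s=0 .
\]
Here $(\dv T)_{lk}=\sum_j\partial_jT_{lkj}$.
\end{lemma}

\begin{proof}
Let $p$ be a component of $P$, and write $p^{(\alpha)}=\partial^\alpha p$, $p^{(k)}=\partial_kp$. For smooth functions $\phi,\psi$ we have
\[
\phi\;p(-\partial)\psi=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial^\alpha\big(\psi\;p^{(\alpha)}(\partial)\phi\big).
\]
Indeed, on exponentials this is Taylor's formula for $p(\xi-(\xi+\xi'))$. Let $\phi$ be an entry of $s^d\partial_iu_s$ and let $\psi=p^{(l)}(\partial)\phi$. The left side and the term $\alpha=0$ vanish, so that
\[
\sum_k\partial_k\big(p^{(l)}(\partial)\phi\;p^{(k)}(\partial)\phi\big)
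=\sum_{2\le|\alpha|\le d}\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial^\alpha\big(p^{(l)}(\partial)\phi\;p^{(\alpha)}(\partial)\phi\big).
\]
Sum over $p$, over $i$ and over the entries. The left side defines $(S_s)_{lk}$. On the right, keep two derivatives outside and expand the others. This gives $\sum_{k,j}\partial_k\partial_j(sT_s)_{lkj}$, where $sT_s$ is $s^{2d}$ times a sum of products of two derivatives of $u_s$, of positive orders adding up to $2d-1$. Thus both $T_s$ and $s\dv T_s$ are quadratic forms in $z_s$.
\end{proof}

\begin{lemma}\label{sob}
If $u$ is bounded on $B_3$ and $h\in C_c^\infty(B_1)$, then
\[
|\langle Q_L(\partial)u,h\rangle|\le C\|h\|_{H^d}\Big(\int_{B_2}f^1_L[u]\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $w=Q_L(\partial)u$ and $\tilde\varphi=-\dv(x\varphi)$, so that $s\partial_s\varphi_s=\tilde\varphi_s$. Differentiating $\langle w_s,h_s\rangle$ in $s$, we find
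\[
\langle w,h\rangle=\langle w_t,h_t\rangle-2\int_0^t\langle w_s,\tilde\varphi_s*h\rangle\ds,\qquad 0<t<1 .
\]
The Fourier transform of $\tilde\varphi$ is bounded by $C\min\{|\xi|^{d+1},1\}$. Therefore $\int_0^1\|s^{-d}\tilde\varphi_s*h\|_{L^2}^2\,ds/s\le C\|h\|^2_{H^d}$. Average over $t\in(\frac12,1)$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of the main results}\label{proofs}

In this section we take Theorem \ref{key} for granted.

\begin{proof}[\bf Proof of Theorem \ref{three}]
Part (ii) follows from part (i) and Lemma \ref{red}. To prove (i), suppose that $B$ is a non-constant solution of \eqref{pb} on a ball.

\smallskip\noindent
{\it Step 1: the cubic equations.}
The space $V$ contains an invertible matrix $Y$. If $V=\spn\{Y,Y'\}$, an invariant subspace of $Y^{-1}Y'$ of dimension one or two contradicts irreducibility. So $V$ has a basis $Y_1,Y_2,Y_3$.

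Write $B=\mathrm{const}+\sum_jb_jY_j$, so that $\sum_jY_j\nabla b_j=0$. By Cramer's rule, each $3\times3$ minor of $(Y_1\xi\,|\,Y_2\xi\,|\,Y_3\xi)$ gives an operator annihilating every $b_j$. In other words, $P(\partial)B=0$ for
\[
P(\xi)=Y_1\xi\wedge Y_2\xi\wedge Y_3\xi .
\]
Let $K_*$, $X_A$, $\zeta_A$ be given by Theorem \ref{key}. The matrices $X_A$ belong to $V$ and are non-zero.

By irreducibility, $\dim V\xi\ge2$ for $\xi\ne0$. Hence $\dim V\zeta_A=2$, and the only matrices of $V$ that annihilate $\zeta_A$ are the multiples of $X_A$. Completing $X_A$ to a basis $X_A,Y,Y'$ of $V$, we see that $P'(\zeta_A)\xi$ is a non-zero multiple of $X_A\xi\wedge Y\zeta_A\wedge Y'\zeta_A$. So \eqref{tang} gives
\begin{equation}\label{mut}
X_A\zeta_{A'}\in V\zeta_A\qquad\text{for all vertices }A,A'.
\end{equation}

The span $V'$ of the $X_A$ contains an invertible matrix. Indeed, let $\pi$ be the quotient map by $V'$. Take a face of $\conv K_*$ which is the preimage of a vertex of $\pi(\conv K_*)$, and a vertex $A$ of this face. The point $A+X_A$ lies in the face, and is a convex combination of points of $K_*\setminus\{A\}$. So the face contains some $A'\in K_*\setminus\{A\}$, and $A'-A\in V'$.

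\smallskip\noindent
{\it Step 2: reduction to one system in $\R^3$.}
Let $(X_1,\zeta_1)$ and $(X_2,\zeta_2)$ be two of the pairs $(X_A,\zeta_A)$, with $X_1,X_2$ independent. The vectors $X_2\zeta_1$ and $X_1\zeta_2$ are non-zero, so $\zeta_1,\zeta_2$ are independent. By \eqref{mut}, both vectors lie in $V\zeta_1\cap V\zeta_2$. If they were independent, we would have $V\zeta_1=V\zeta_2$, and the plane $\spn\{\zeta_1,\zeta_2\}$ would contradict irreducibility. Hence $X_2\zeta_1=-\kappa_{12}X_1\zeta_2$ with $\kappa_{12}\ne0$. It follows that
\[
(\alpha_1X_1+\alpha_2X_2)(\alpha_1\zeta_1+\kappa_{12}\alpha_2\zeta_2)=0,
\]
so every matrix in $\spn\{X_1,X_2\}$ is singular.

Consequently $V'=V$. Choose three pairs $(X_i,\zeta_i)$ such that $X_1,X_2,X_3$ is a basis of $V$. For $i\ne j$ we have $X_j\zeta_i=-\kappa_{ij}X_i\zeta_j$, with $\kappa_{ij}\kappa_{ji}=1$. Therefore
\begin{equation}\label{sym}
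\Big(\sum_j\alpha_jX_j\Big)\Big(\sum_i\xi_i\zeta_i\Big)=\sum_{i<j}(\alpha_i\xi_j-\kappa_{ij}\alpha_j\xi_i)\,X_i\zeta_j .
\end{equation}
For $L=\spn\{\zeta_1,\zeta_2,\zeta_3\}$, the space $VL$ is spanned by $X_1\zeta_2$, $X_1\zeta_3$, $X_2\zeta_3$. If $\dim L=2$, then $\zeta_3$ is a non-trivial combination of $\zeta_1,\zeta_2$. The identity $X_3\zeta_3=0$ then gives $\dim VL\le2$, which is impossible. So $\dim L=3\ge\dim VL$, and irreducibility forces $n=3$.

Since $V$ contains an invertible matrix, the three vectors $X_i\zeta_j$, $i<j$, form a basis of $\R^3$. For the same reason $\kappa:=\kappa_{12}\kappa_{23}\kappa_{31}\ne1$: otherwise \eqref{sym} would vanish for $\xi=(\alpha_1,\kappa_{12}\alpha_2,\kappa_{13}\alpha_3)$ and every $\alpha$.

\smallskip\noindent
{\it Step 3: the remaining system is rigid.}
Now write $B=\mathrm{const}+\sum_jb_jX_j$, and use the coordinates $t_i=\zeta_i\cdot x$ on a cube. By \eqref{sym},
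\[
\partial_jb_i=\kappa_{ij}\partial_ib_j\qquad(i\ne j).
\]
Each $b_i$ by itself determines the value of $B$, because the span of any two of the $X_j$ consists of singular matrices. Using the equations three times, we get $\partial_2\partial_3b_1=\kappa\,\partial_2\partial_3b_1$. So $\partial_2\partial_3b_1=0$, and likewise $\partial_1\partial_3b_2=0$.

Thus, for $t_3,t_3'$ outside a null set, $b_1(\cdot,t_3)-b_1(\cdot,t_3')$ depends only on $t_1$, and $b_2(\cdot,t_3)-b_2(\cdot,t_3')$ depends only on $t_2$. Both vanish exactly where $B(\cdot,t_3)=B(\cdot,t_3')$, so this set has zero or full measure in the square. Two slices therefore either agree a.e. or differ a.e., and there are at most $\#K$ distinct slices.

For a test function $\phi$ on the square, the map $t_3\mapsto\int b_1\phi\,dt_1dt_2$ then takes finitely many values. It is also Lipschitz, since $\partial_3b_1=\kappa_{13}\partial_1b_3$, so it is constant. Hence $b_1$, and with it $B$, does not depend on $t_3$. The same holds for $t_1$ and $t_2$. So $B$ is locally constant, a contradiction.
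\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Here $\dim V\le3$. If $K$ were not rigid, Theorem \ref{three}(ii) would give a non-rigid incompatible subset of $\M^{2\times2}$ with at most four elements. Writing a non-constant solution on a disc as $Df\,J$, we contradict Theorem \ref{ck}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{first}]
As in the treatment of three states in \cite{ST}, we pass to the divergence. The field $B=(L_1v\,|\cdots|\,L_nv)$ satisfies $\Div B=\mathcal Lv=0$. By assumption, the four matrices associated with $a_1,\dots,a_4$ have differences of rank $n$. Apply Theorem \ref{main}.
\end{proof}

\section{Tangent directions at the vertices}\label{vert}

This section proves Theorem \ref{key}. Informally, the set where a solution differs from a vertex $A$ concentrates in some direction $\zeta$. By Lemma \ref{cons}, the energy concentrates there too, and this is possible only if the solution nearly satisfies the further equation $Q_\zeta(\partial)u=0$. We zoom in and collect as many of these approximate equations as possible. Once no new one can appear, the directions found at the various vertices satisfy \eqref{tang}.

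Let $L\subset\R^n$ be a subspace. An \emph{$L$-sequence} is a sequence of solutions $u^k$, on balls exhausting $\R^n$, such that
\[
\int_{B_R}f^R_L[u^k]\to0\qquad\text{for every }R .
\]
Along a subsequence, $\one_{\{u^k=A\}}\wto\theta_A$ locally in $L^\infty$ for each $A\in K$. We call $\theta=(\theta_A)_{A\in K}$ an \emph{$L$-limit}, and $\{A:\theta_A\not\equiv0\}$ its \emph{support}. The set of $L$-limits is invariant under translations and dilations. By a diagonal argument, it is weakly$^*$ compact.

We call $L$ \emph{admissible} if some $L$-limit has at least two points in its support. We also set
\[
\osc(u;B_r(x))=\min_{A\in K}\fint_{B_r(x)}\one_{\{u\ne A\}} .
\]

\begin{lemma}\label{sel}
Suppose that for every $\varepsilon>0$ there is a solution $u$ on $B_3$ with
\[
\osc(u;B_1)>0,\qquad\int_{B_2}f_L^{1/2}[u]\le\varepsilon\osc(u;B_1).
\]
Then $L$ is admissible.
\end{lemma}

\begin{proof}
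Fix $t\in(0,\frac14)$, and let $u$ correspond to an $\varepsilon$ chosen below. Put $\omega=\osc(u;B_1)$ and $E=\{u=A\}$, where $A$ is the most frequent value of $u$ in $B_1$. The set of pairs $(x,y)\in B_1\times B_1$ with $\one_E(x)\ne\one_E(y)$ has measure at least $c\omega$.

Cut each segment $[x,y]$ into $N=\lceil2/t\rceil$ equal parts. The map sending $(x,y)$ to the endpoints of a given part has Jacobian $N^{-n}$. Therefore
\begin{equation}\label{pairs}
\big|\{(x,y)\in B_1\times B_1:\ |x-y|<t,\ \one_E(x)\ne\one_E(y)\}\big|\ge ct^{n+1}\omega .
\end{equation}

Let $\gamma=2^{-n-1}$, and let $Z$ be the set of $x\in B_1$ such that $\fint_{B_r(x)}\one_E\in[\gamma,1-\gamma]$ for some $r\le2t$. Consider a pair in \eqref{pairs} consisting of Lebesgue points of $\one_E$. One of $E$ and its complement fills at least half of $B_t(x)$, and $B_t(x)\subset B_{2t}(x)\cap B_{2t}(y)$. By continuity in $r$, the point of the pair lying in the other set belongs to $Z$. Hence $|Z|\ge ct\omega$.

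For $f=\one_{B_2}f_L^{1/2}[u]$ we have $|\{\mathcal Mf>t\}|\le C\varepsilon\omega/t$. If $\varepsilon$ is a small multiple of $t^2$, there is thus $x\in Z$ with $\mathcal Mf(x)\le t$. Let $r$ be a corresponding radius. The solution $u^{x,r}$ is defined on $B_{1/t}$, it equals $A$ on a fraction of $B_1$ between $\gamma$ and $1-\gamma$, and
\[
\fint_{B_R}f^R_L[u^{x,r}]\le t\qquad\text{for }R\le1/(4t).
\]
Letting $t\to0$, we obtain the required $L$-limit.
\end{proof}

In particular, under the assumption of Theorem \ref{key} the subspace $\{0\}$ is admissible. From now on we fix:
\begin{itemize}
\item an admissible subspace $L$ of maximal dimension;
\item an $L$-limit $\theta^*$ whose support $K_*$ has at least two points;
\item a vertex $A$ of $\conv K_*$.
\end{itemize}
The set $\mathcal C=\conv(K_*\setminus\{A\})-A$ is compact and does not contain $0$. Our goal is to find $X\in\mathcal C$ and a unit vector $\zeta$ such that
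\begin{equation}\label{goal}
X\zeta=0,\qquad Q_L(\zeta)=0,\qquad L+\R\zeta\text{ is admissible}.
\end{equation}
Let $\Theta$ be the set of $L$-limits with support contained in $K_*$. For $\theta\in\Theta$ write $\rho_\theta=1-\theta_A$.

\begin{lemma}\label{alt}
At least one of the following holds.
\begin{itemize}
\item[(a)] For some $\theta\in\Theta$, the function $\rho_\theta$ vanishes on a half-space $\{\zeta\cdot x<0\}$, $|\zeta|=1$, but not identically.
\item[(b)] There are $\theta\in\Theta$ with $\fint_{B_4}\rho_\theta$ positive and arbitrarily small, and with $\fint_{B_{1/2}}\rho_\theta\ge\frac12\fint_{B_4}\rho_\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $\fint_{B_1}\rho_\theta$ takes every sufficiently small positive value $\delta$ as $\theta$ ranges over $\Theta$. Let $u^k$ generate $\theta^*$, and fix $R$ with $0<\fint_{B_R}\theta_A^*<1$. If $R_k\to\infty$ slowly enough, then
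\[
e_k=\one_{B_{R_k}}\big(\one_{\{u^k\notin K_*\}}+f_L^{R_k}[u^k]\big)\to0\quad\text{in }L^1 .
\]
By the maximal inequality, there are density points $x_k\in B_R$ of $\{u^k=A\}$ with $\mathcal Me_k(x_k)\to0$. The mean of $\one_{\{u^k\ne A\}}$ over $B_r(x_k)$ tends to $0$ as $r\to0$, and for $r=2R$ it is bounded away from $0$. So it equals $\delta$ for some $r_k\le2R$. The fields $(u^k)^{x_k,r_k}$ form an $L$-sequence, which generates the required element of $\Theta$.

Assume that (b) fails. By scale invariance there is $\delta_0>0$ such that, for all $\theta\in\Theta$ and all balls,
\[
\fint_{B_r(x)}\rho_\theta\le\delta_0\quad\Longrightarrow\quad\fint_{B_{r/8}(x)}\rho_\theta\le\frac12\fint_{B_r(x)}\rho_\theta .
\]
Iterating this at the Lebesgue points of $B_{r/2}(x)$, we get
\begin{equation}\label{clear}
\fint_{B_r(x)}\rho_\theta\le2^{-n}\delta_0\quad\Longrightarrow\quad\rho_\theta=0\text{ a.e. in }B_{r/2}(x).
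\end{equation}
Take $\theta\in\Theta$ with $0<\fint_{B_1}\rho_\theta\le2^{-n}\delta_0$. The largest ball centred at $0$ on which $\rho_\theta$ vanishes touches the support of $\rho_\theta$ at a point $x_0$. By \eqref{clear}, the mean of $\rho_\theta$ over every ball centred at $x_0$ exceeds $2^{-n}\delta_0$. A weak$^*$ limit of $\theta^{x_0,r}$, as $r\to0$, therefore satisfies (a).
\end{proof}

\begin{lemma}\label{half}
In case {\rm(a)}, there are $X\in\mathcal C$ and a unit vector $\zeta$ satisfying \eqref{goal}.
\end{lemma}

\begin{proof}
Let $\theta$ and $\zeta$ be as in (a), and let $u^k$ generate $\theta$. For $t\in(0,1)$ consider the weight
\[
g(x)=\exp\big(-\zeta\cdot x-t\sqrt{1+|x|^2}\big),\qquad|\partial^\beta g-(-\zeta)^\beta g|\le C_\beta\,t\,g .
\]
It decays exponentially on $\{\zeta\cdot x\ge-2\}$. It may therefore be used as a test function for measures which are supported there and uniformly bounded on unit balls. The constants below do not depend on $t$.

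The weak$^*$ limit $p$ of $u^k-A$ satisfies $|p|\le C\rho_\theta$ and $\Div p=0$. By Lemma \ref{sob}, also $Q_L(\partial)p=0$. Testing these equations with $g$, we find that $X_t=\int gp\big/\int g\rho_\theta\in\mathcal C$ satisfies
\[
|X_t\zeta|+|Q_L(\zeta)|\,|X_t|\le Ct .
\]
Letting $t\to0$ gives $X\in\mathcal C$ with $X\zeta=0$, and $Q_L(\zeta)=0$.

Now fix $t$. Along a subsequence, let the measures $\mathcal E$, $S$, $T$ be the limits of
\[
\int_0^t|z_s|^2\ds,\qquad\int_0^tS_s\ds,\qquad\int_0^tsT_s\ds ,
\]
computed for $u^k$. By Lemma \ref{cons}, $|S|\le C\mathcal E$, $|T|\le Ct\mathcal E$ and $\Div S=\Div\dv T$. Moreover $\Sigma=\zeta\cdot S\zeta\ge0$ is the limit of $f^t_\zeta[u^k]$.

The function $\omega(x)=\lim_k\osc(u^k;B_{2t}(x))$ is continuous and vanishes for $\zeta\cdot x<-2t$. It does not vanish identically, since otherwise $\theta_A\equiv1$ by connectedness. By \eqref{lp}, $\mathcal E(B_t(x))\le Ct^n\omega(x)$. We may thus test the equation for $S$ with $g\zeta$, which yields $\int g\,d\Sigma\le Ct\int g\,d\mathcal E$. Since $|\nabla\log g|\le2$, Fubini's theorem gives
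\[
\int g(x)\,t^{-n}\Sigma\big(\overline{B_{4t}(x)}\big)\,dx\le C\int g\,d\Sigma\le Ct\int g\,d\mathcal E\le Ct\int g\,\omega\,dx .
\]
So there is $x$ with $\omega(x)>0$ and $t^{-n}\Sigma(\overline{B_{4t}(x)})\le Ct\,\omega(x)$. As $f^t_L[u^k]\to0$ in $L^1_{\rm loc}$, for large $k$ the solution $(u^k)^{x,2t}$ satisfies the hypothesis of Lemma \ref{sel} for $L+\R\zeta$, with $\varepsilon=Ct$. Since $t$ is arbitrary, $L+\R\zeta$ is admissible.
\end{proof}

\begin{lemma}\label{thin}
In case {\rm(b)}, there are $X\in\mathcal C$ and a unit vector $\zeta$ satisfying \eqref{goal}.
\end{lemma}

\begin{proof}
For a solution $u$ on $B_4$ set
\[
\rho=\one_{\{u\ne A\}},\qquad\mu=\int_{B_4}\rho,\qquad e=\one_{\{u\notin K_*\}}+f^1_L[u],
\]
and define the $(m+n)\times n$ matrix fields
\[
U^t=\begin{pmatrix}u-A\\ \int_0^tG_s\,ds/s\end{pmatrix},\qquad U=U^1 .
\]
By Lemma \ref{cons} and \eqref{lp}, $\Div U=0$ in $B_3$ and $\|U\|_{L^1(B_3)}\le C\mu$.

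We call a sequence of solutions on $B_4$ \emph{thin} if
\[
0<\mu\to0,\qquad\int_{B_3}e=o(\mu^2).
\]
We omit the index of the sequence and pass to subsequences freely. In particular, we assume that $\rho/\mu\wto\bar\rho$ and $U/\mu\wto\bar U$ as measures in $B_3$. By (b) and a diagonal argument, there is a thin sequence with $\bar\rho\ne0$.

\smallskip\noindent
{\it Step 1: limits of thin sequences.}
For fixed $\tau\in(0,1)$, \eqref{pt} gives
\begin{equation}\label{low}
\int_\tau^1|z_s|^2\ds=O(\mu^2)\qquad\text{uniformly in }B_3 .
\end{equation}
Let $0\le g\in C_c^1(B_3)$ and let $\tau$ be small. Averaging \eqref{lp} over balls of radius $\tau$, and integrating by parts in Lemma \ref{cons}, we get respectively
\[
\int g\int_0^\tau|z_s|^2\ds\le C\int g\rho+C_g\tau\mu,\qquad
\Big|\int g\int_0^\tau(G_s-S_s)\ds\Big|\le C_g\tau\mu .
\]
Divide by $\mu$, pass to the limit, and then let $\tau\to0$. We obtain $\bar U=W\bar\rho$, where $|W|\le C$ with a constant independent of the sequence. Let $X$ and $\Gamma$ be the upper and lower blocks of $W$. Then $X\in\mathcal C$ holds $\bar\rho$-a.e., because $|\{u\notin K_*\}\cap B_3|=o(\mu)$. Moreover
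\begin{equation}\label{flux}
f^1_\zeta[u]/\mu\wto(\zeta\cdot\Gamma\zeta)\,\bar\rho\qquad\text{for every }\zeta\in\R^n .
\end{equation}

\smallskip\noindent
{\it Step 2: an extremal sequence.}
Let $M<\infty$ be the supremum of $\|W\|_{L^\infty(\bar\rho)}$ over all thin sequences, where $|\cdot|$ is the Euclidean norm.

If $\overline{B_{4r}(x)}\subset B_3$ and $\bar\rho(B_{4r}(x))>0$, the fields $u^{x,r}$ again form a thin sequence. By \eqref{low}, its limits are the push-forwards of $\bar\rho$ and $\bar U$ under $y\mapsto(y-x)/r$, divided by a number between $\bar\rho(B_{4r}(x))$ and $\bar\rho(\overline{B_{4r}(x)})$.

Now $\bar\rho$-a.e. $x$ is a Lebesgue point of $W$ with respect to $\bar\rho$, and satisfies $\liminf_{r\to0}r^{-n}\bar\rho(B_r(x))>0$. The latter property implies that $\bar\rho(B_{8r}(x))\le17^n\bar\rho(B_{r/2}(x))$ for some arbitrarily small $r$. We rescale on such balls, at points where $|W(x)|$ approaches $M$, and take a diagonal sequence. This produces a thin sequence with
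\begin{equation}\label{ext}
\bar\rho\big(\overline{B_{1/2}}\big)>0,\qquad\bar U=W\bar\rho,\qquad W\text{ constant},\qquad|W|=M .
\end{equation}
We keep this sequence from now on.

It suffices to find a unit vector $\zeta$ with
\begin{equation}\label{char}
W\zeta=0,\qquad Q_L(\zeta)=0 .
\end{equation}
Indeed, then $X\zeta=0$ and $\Gamma\zeta=0$. By \eqref{flux}, $\int_{B_2}f^1_{L+\R\zeta}[u]=o(\mu)$, while $\osc(u;B_1)\ge c\mu$ by \eqref{ext}. So Lemma \ref{sel} gives \eqref{goal}.

\smallskip\noindent
{\it Step 3: a Whitney decomposition.}
Extend $\rho$ and $p=u-A$ by zero outside $B_4$, and put
\[
\lambda=\sqrt\mu,\qquad O=\{\mathcal M\rho>\lambda\},\qquad\delta(x)=\dist(x,\R^n\setminus O).
\]
The set $O$ is open, $|O|\le C\sqrt\mu$, and $\rho=0$ a.e. outside $O$. Take a Whitney partition of unity $\sum_ig_i=\one_O$, with
\[
0\le g_i\in C_c^\infty(B_{r_i}(x_i)),\quad r_i=\delta(x_i)/8,\quad|\nabla g_i|\le C/r_i,\quad\int g_i\ge cr_i^n,
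\]
and such that the balls $B_{4r_i}(x_i)$ have bounded overlap. Then $\sup_ir_i\to0$. The masses $\mu_i=\int_{B_{4r_i}(x_i)}\rho$ satisfy $\mu_i\le C\lambda r_i^n$ and $\sum_i\mu_i\le C\mu$. We claim that
\begin{equation}\label{trunc}
\int_{B_1}\Big|U-\sum_ig_iU^{r_i}\Big|=o(\mu).
\end{equation}

Since $\delta\le9r_i$ on the support of $g_i$, the left side is at most $C\iint_\Delta|z_s[p]|^2\,dx\,ds/s$, where $\Delta=\{(x,s):\ 9s\ge\delta(x)\}$. Write $p=h+\sum_ip_i$, with
\[
c_i=\int g_ip\Big/\int g_i,\qquad h=\sum_ic_ig_i,\qquad p_i=(p-c_i)g_i .
\]
Then $|h|\le C\lambda$, $\|h\|_{L^2}^2\le C\lambda\mu$, $\int p_i=0$ and $\|p_i\|_{L^1}\le C\mu_i$.

For $(x,s)\in\Delta$ the ball $B_{10s}(x)$ is not contained in $O$, so $|z_s[p](x)|\le C\lambda$ by \eqref{pt}. Also $|z_s[h]|\le C\lambda$. Hence, on $\Delta$,
\[
|z_s[p]|^2\le2|z_s[h]|^2+C\lambda\sum_i|z_s[p_i]| .
\]
If $z_s[p_i](x)\ne0$ and $(x,s)\in\Delta$, then $8r_i\le\delta(x)+s+r_i$, so $s\ge r_i/2$. Since $p_i$ has mean zero, $\|z_s[p_i]\|_{L^1}\le C\mu_ir_i/s$. Together with \eqref{lp} for $h$, this bounds the integral over $\Delta$ by $C\lambda\mu$, and proves \eqref{trunc}.

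\smallskip\noindent
{\it Step 4: the averages on the Whitney pieces.}
From here on we use only the indices with $x_i\in B_2$. Set
\[
a_i=\int g_iU^{r_i},\qquad m_i=\int g_i\rho .
\]
By \eqref{lp}, $\int g_i|U^{r_i}|\le C\mu_i$. Put $\kappa=\mu+\mu^{-2}\int_{B_3}e$, which tends to $0$. Call $i$ \emph{good} if $\mu_i>0$ and
\[
r_i^n\int_{B_{3r_i}(x_i)}e\le\kappa\mu_i^2 .
\]
By the Cauchy--Schwarz inequality, the sum of $\mu_i$ over the other indices is at most
\[
C\kappa^{-1/2}|O|^{1/2}\Big(\int_{B_3}e\Big)^{1/2}\le C|O|^{1/2}\mu=o(\mu).
\]

Choose any good index $i$ for each member of our sequence. The fields $u^{x_i,r_i}$ then form a thin sequence, and the weights $g_i^{x_i,r_i}$ are uniformly Lipschitz and supported in $B_1$. The Arzel\`a--Ascoli theorem and the definition of $M$ give $\limsup(|a_i|-Mm_i)/\mu_i\le0$. As the choice was arbitrary, this holds uniformly over the good indices. We can therefore find matrices $a_i'$ with
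\[
|a_i'|\le Mm_i,\qquad\sum_i|a_i-a_i'|=o(\mu).
\]

Fix $0\le\eta\in C_c^\infty(B_1)$, equal to $1$ on $\overline{B_{1/2}}$, and put $H=U-W\rho$. By \eqref{ext}, $H/\mu\wto0$. By \eqref{trunc} and $\sup_ir_i\to0$,
\begin{equation}\label{dec0}
\eta H=\sum_i\eta(x_i)\,g_i\,(U^{r_i}-W\rho)+o(\mu)\qquad\text{in }L^1 .
\end{equation}
Integrating, we get $\sum_i\eta(x_i)(Wm_i-a_i')=o(\mu)$. Since $|W|=M$,
\[
|a_i'-Wm_i|^2\le2m_i\,W\cdot(Wm_i-a_i').
\]
The Cauchy--Schwarz inequality now gives $\sum_i\eta(x_i)|a_i-Wm_i|=o(\mu)$. Thus we may subtract from each term of \eqref{dec0} the multiple of $g_i$ that has the same integral, at a total cost $o(\mu)$. We obtain
\begin{equation}\label{dec}
\eta H=\sum_i\beta_i+o(\mu)\ \text{ in }L^1,\qquad\int\beta_i=0,\qquad\sum_i\|\beta_i\|_{L^1}\le C\mu,
\end{equation}
with $\beta_i$ supported in $B_{r_i}(x_i)$.

Let $\mathcal T$ be a Fourier multiplier whose symbol is smooth and of order zero. It is of weak type $(1,1)$, and the gradient of its kernel is $O(|x|^{-n-1})$. So, for $N\ge2$, the integral of $|\mathcal T\beta_i|$ outside $B_{Nr_i}(x_i)$ is at most $C\|\beta_i\|_{L^1}/N$. The union of these balls has measure at most $CN^n|O|$. Taking $N=|O|^{-1/(2n)}$, we deduce from \eqref{dec} that
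\begin{equation}\label{meas}
\mathcal T(\eta H)/\mu\to0\qquad\text{in measure}.
\end{equation}
Note that $\eta H\in L^2$, by the Littlewood--Paley inequality in $L^4$. Hence the function $\mathcal T(\eta H)$ agrees with the distribution $\mathcal T(\eta H)$.

\smallskip\noindent
{\it Step 5: ellipticity is impossible.}
This step follows the argument of \cite{DR}. Let $H'=u-A-\rho X$ be the upper block of $H$, and let $\ell(Y)=X\cdot Y/|X|^2$. In $B_3$ we have
\[
W\nabla\rho=-\Div H,\qquad Q_L(\partial)\rho=-Q_L(\partial)\ell(H')+Q_L(\partial)\ell(u).
\]
Apply all derivatives of order $d-1$ to the first equation. The system becomes
\[
\mathcal B(\partial)\rho=\mathcal B'(\partial)H+F,\qquad\mathcal B(\xi)=\big(\xi^{\otimes(d-1)}\otimes W\xi,\ Q_L(\xi)\big).
\]
Here $\mathcal B$ and $\mathcal B'$ are homogeneous of degree $d$. By Lemma \ref{sob} and thinness, $\|\eta F\|_{H^{-d}}=o(\mu)$.

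Suppose that no unit vector satisfies \eqref{char}, so that $\mathcal B(\xi)\ne0$ for $\xi\ne0$. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near $0$. Let $\mathcal P$ be the multiplier, of order $-d$, with symbol $i^{-d}(1-\chi)\mathcal B^T/|\mathcal B|^2$. Then $I-\mathcal P\mathcal B(\partial)$ is the multiplier with symbol $\chi$. Commuting $\eta$ with the differential operators, we get
\begin{equation}\label{par}
\eta\rho=\mathcal T(\eta H)+\mathcal P(\eta F)+\mathcal R,\qquad\mathcal T=\mathcal P\mathcal B'(\partial).
\end{equation}
The remainder $\mathcal R$ is a finite sum of multipliers of order at most $-1$, applied to products of $\rho$ or $H$ with $\eta$ or its derivatives. These multipliers have integrable kernels, and the products are supported in $B_1$ with $L^1$ norm $O(\mu)$. Hence $\mathcal R/\mu$ is precompact in $L^1$.

Divide \eqref{par} by $\mu$. The left side tends to $0$ in measure, because $|\{\rho\ne0\}|=\mu$. So does $\mathcal T(\eta H)/\mu$, by \eqref{meas}, and $\mathcal P(\eta F)/\mu\to0$ in $L^2$. Therefore $\mathcal R/\mu\to0$ in measure, and thus in $L^1$. Finally, $\mathcal T(\eta H)/\mu\to0$ in distributions, since $H/\mu\wto0$. Passing to the distributional limit in \eqref{par} gives $\eta\bar\rho=0$, which contradicts \eqref{ext}. So \eqref{char} holds for some unit vector $\zeta$.
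\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{key}]
By Lemmas \ref{alt}, \ref{half} and \ref{thin}, for each vertex $A$ of $\conv K_*$ there is a pair $(X_A,\zeta_A)$ satisfying \eqref{goal}. Since $L$ has maximal dimension, every $\zeta_A$ belongs to $L$. On the other hand, $Q_L(\zeta_A)=0$ means that $P'(\zeta_A)$ vanishes on $L$. This proves \eqref{tang}.
\end{proof}

\section{Five matrices}

We close by checking that the example of Kirchheim and Preiss extends to every dimension. Thus Theorem \ref{main} is optimal, and irreducibility cannot be dropped from Theorem \ref{three}(i).

\begin{proposition}\label{five}
For all $m\ge n\ge2$ there is an incompatible set of five matrices in $\M^{m\times n}$, with $\dim V\le3$, which is not rigid.
\end{proposition}

\begin{proof}
Let $A_1,\dots,A_5$ and $f$ be given by Theorem \ref{kp}. Choose a linear form $\ell$ on $\M^{2\times2}$ taking five distinct values on the $A_j$. Define the linear map
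\[
\Phi(A)=\begin{pmatrix}AJ&0\\0&\ell(A)I_{n-2}\\0&0\end{pmatrix}\in\M^{m\times n},
\]
where the last $m-n$ rows are zero. The matrices $\Phi(A_j)$ have differences of rank $n$. They lie in a three-dimensional space, since the $A_j$ are symmetric.

The field $B(x)=\Phi(Df(x_1,x_2))$ is not constant. Its first two rows are divergence free because $Df\,J$ is. For $3\le i\le n$, the divergence of the $i$-th row is $\partial_i\ell(Df)=0$.
\end{proof}

\end{document}
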